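\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\tikzset{vertex/.style={draw,fill,circle,inner sep=1.5pt}}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}

\newcommand{\defin}[1]{\emph{#1}}
\newcommand{\F}[1]{\mathcal{F}_r(#1)}

\title{A short proof that the arborescences of a tournament\\ have a Gray code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonamy, Hoffmann, Legrand-Duchesne and Rote proved that the arborescences of a
tournament with a fixed root can be listed by changing one arc at a time. We
give a short proof of their theorem in its general form, for multigraphs in
which any two non-root vertices are adjacent. It rests on one lemma, valid in
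every directed graph: duplicating an arc that leaves the root turns a Gray code
into a cyclic one.
\end{abstract}

A \defin{Gray code} runs through a family of combinatorial objects, meeting each
of them once and making one small change per step. Equivalently, it is a
Hamiltonian path in the \defin{flip graph} of the family, whose edges are the
permitted changes (see~\cite{Mutze} for a survey). For the spanning trees of a
connected graph, Gray codes that exchange one edge per step go back to
Cummins~\cite{Cummins}. The directed analogue concerns \defin{arborescences},
the spanning trees whose arcs point away from a fixed root. Here the two
exchanged arcs necessarily have the same head, and one speaks of a \defin{pivot
Gray code}. Such a code cannot always be cyclic, as Rao and Raju~\cite{RaoRaju}
showed, and Knuth asked for a linear one.

\begin{problem}[Exercise 7.2.1.6--102 in~\cite{Knuth}]\label{prob:knuth}
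Is there a pivot Gray code for the arborescences of every rooted directed graph?
\end{problem}

Bonamy, Hoffmann, Legrand-Duchesne and Rote~\cite{BHLR} answered
Problem~\ref{prob:knuth} for tournaments. They divide the arborescences into
four types, cover these by two paths and a ladder, and join the pieces. Most of
the work lies in the situations where the pieces do not fit together directly,
which call for a structural description of the underlying graphs and a long case
analysis. Liu and Wong~\cite{LiuWong} then gave efficient algorithms for some
symmetric directed graphs, including the complete ones. Very recently,
Chen~\cite{Chen} answered Problem~\ref{prob:knuth} positively in general. That
proof is longer still: the induction prescribes a path in the first
arborescence, and maintaining this condition involves a study of the cut
vertices of flip graphs and several parity arguments.

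The purpose of this note is to prove the result of~\cite{BHLR} without any
structural analysis or any control over endpoints (see
Section~\ref{sec:tournaments} for the general form).

\begin{theorem}[\cite{BHLR}]\label{thm:tournaments}
If a tournament has an arborescence rooted in $r$, then its arborescences rooted
in $r$ have a pivot Gray code.
\end{theorem}

As in~\cite{BHLR}, we start from three arcs $ru$, $rv$ and $uv$, and we delete
or contract $ru$. The contraction makes the other two arcs parallel. We show in
Section~\ref{sec:cycle} that two parallel arcs at the root always yield a
Hamiltonian \emph{cycle}, provided that there is a Hamiltonian path when one of
them is removed. A cycle can be entered anywhere, so nothing remains to be
fitted together.

Two devices used to build this cycle come from earlier work. Zigzagging between
the two copies of an arc is how duplication is shown to preserve Hamiltonian
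paths in~\cite[Lemma~9]{BHLR}. Reserving a return route among the copies is the
first step in the proof of Chen's splicing lemma~\cite[Section~3]{Chen}, where
it steers the end of a path. Our contribution is to observe that, for parallel
arcs at the root, these devices close an arbitrary Hamiltonian path into a
cycle, and that this fact alone implies the theorem. The proof below is
self-contained.

\section{Preliminaries}

\subsection{Notation}

All directed graphs are finite and come with a root $r$. They may have
\defin{parallel} arcs, that is, distinct arcs with the same tail and the same
head. An \defin{arborescence} of $G$ is a set of arcs, consisting of one arc
entering each vertex other than $r$, in which every vertex can be reached
from~$r$. Loops and arcs entering $r$ lie in no arborescence, so we discard
them. A \defin{root arc} is an arc with tail $r$.

The \defin{nodes} of the flip graph $\F{G}$ are the arborescences of $G$. Two of
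them are adjacent if they differ in the arc entering exactly one vertex. By
convention, a graph consisting of a single edge counts as a cycle.

\subsection{Reductions}

Let $e$ be a root arc of $G$, with head $u$.

\paragraph{Flipping in a root arc.}
For an arborescence $A$, let $A^e$ be obtained from $A$ by replacing the arc
entering $u$ with $e$.

\begin{observation}\label{obs:flip}
The set $A^e$ is an arborescence. It equals $A$ if $e\in A$, and is adjacent to
$A$ otherwise. If $A$ and $B$ are adjacent, then $A^e$ and $B^e$ are equal or
adjacent.
\end{observation}

\begin{proof}
A path from $r$ in $A$ survives in $A^e$ if it avoids $u$. Otherwise its part up
to $u$ can be replaced with $e$. Hence all vertices remain reachable. The other
assertions hold because only the arc entering $u$ is changed.
\end{proof}

\paragraph{Deleting and contracting a root arc.}
We write $G-e$ for $G$ without the arc $e$. The graph $G/e$ is obtained by
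deleting all arcs entering $u$ and then merging $u$ into $r$. The arcs that left
$u$ thus become root arcs, and any parallel arcs created in this way are kept
distinct.

\begin{observation}\label{obs:split}
In $\F{G}$, the arborescences avoiding $e$ induce $\F{G-e}$, and those
containing $e$ induce a copy of $\F{G/e}$.
\end{observation}

\begin{proof}
The first assertion is immediate. A set $B$ of arcs of $G/e$ is an arborescence
if and only if $B\cup\{e\}$ is an arborescence of $G$, since paths from $r$ in
the two sets correspond by omitting $e$. Every arborescence containing $e$ has
this form, and the correspondence respects adjacency.
\end{proof}

\section{Directed graphs with a Hamiltonian cycle in their flip graph}
\label{sec:cycle}

In this section $G$ is an arbitrary directed graph.

\begin{lemma}\label{lem:cycle}
Let $f$ and $g$ be parallel root arcs of $G$. If $\F{G-g}$ has a Hamiltonian
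path, then $\F{G}$ has a Hamiltonian cycle.
\end{lemma}

\begin{proof}
Colour a node of $\F{G-g}$ \defin{red} if it contains $f$, and \defin{black}
otherwise. The remaining nodes of $\F{G}$ are the \defin{twins} $A'=A^g$ of the
red nodes $A$. Each red node is adjacent to its twin, and adjacent red nodes
have adjacent twins. Moreover,
\begin{equation}\label{eq:black}
\text{a black neighbour of a red node $A$ is also a neighbour of $A'$,}
\end{equation}
because it differs from $A$ only at the common head of $f$ and $g$.

\emph{Closing the path.}
Let $P$ be a Hamiltonian path of $\F{G-g}$, from $S$ to $T$. By
Observation~\ref{obs:flip}, flipping in $f$ at every node of $P$ shows that
$S^f$ and $T^f$ are joined by a path of red nodes, possibly of length zero.
Among all such paths, let $R$ have the fewest edges outside $P$. The twins of
the nodes of $R$ form a path $R'$, disjoint from $P$, with ends $S^g$ and $T^g$.
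These ends are adjacent to $S$ and $T$ respectively, so $P$ and $R'$ together
form a cycle $C$. It misses only the twins of the red nodes outside~$R$.

\emph{Inserting the missing twins.}
Let $A_1,\dots,A_k$ be a maximal subpath of $P$ consisting of red nodes outside
$R$. It contains no end of $P$, since a red end of $P$ is an end of $R$. It
therefore lies between two nodes $A_0$ and $A_{k+1}$ of $P$, each of which is
black or on~$R$.

These two nodes are not both on $R$. Otherwise, the part of $R$ between them
would use an edge outside $P$, as it avoids $A_1$, and replacing this part with
$A_0,A_1,\dots,A_{k+1}$ would contradict the choice of $R$. Reversing the
indices if necessary, we may thus assume that $A_{k+1}$ is black. In $C$,
replace $A_0,A_1,\dots,A_{k+1}$ with the zigzag
\[
A_0,\quad A_1,A_1',\quad A_2',A_2,\quad A_3,A_3',\quad\dots,\quad A_{k+1}.
\]
Its last step starts at $A_k$ or at $A_k'$, and is an edge in both cases
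by~\eqref{eq:black}. Different maximal subpaths affect disjoint sets of edges
of~$C$, so we can make all these replacements. The resulting cycle is
Hamiltonian (see Figure~\ref{fig:cycle}).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.8cm,y=1cm]
  \foreach \i in {6,7,13,14}{
    \node[vertex] (a\i) at (\i,0) {};
  }
  \foreach \i in {1,2,3,4,5,8,9,10,11,12}{
    \node[vertex,red] (a\i) at (\i,0) {};
    \node[vertex,fill=white] (b\i) at (\i,1) {};
    \draw[dotted] (a\i) -- (b\i);
  }
  \draw[dotted] (a3) -- (a4) (a5) -- (a6) (a7) -- (a8) (a11) -- (a12);
  \draw[dotted] (b2) -- (b3) (b4) -- (b5) (b8) -- (b9) (b10) -- (b11)
    (b12) -- (a13);
  \draw[very thick] (a1) -- (a2) -- (a3) -- (b3) -- (b4) -- (a4) -- (a5)
    -- (b5) -- (a6) -- (a7) -- (b8) -- (a8) -- (a9) -- (a10) -- (a11)
    -- (b11) -- (b12) -- (a12) -- (a13) -- (a14);
  \draw[very thick,blue] (a14) .. controls (13.8,1.9) and (11,1.9) .. (b10);
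  \draw[very thick,blue] (b10) -- (b9) (b2) -- (b1) -- (a1);
  \draw[very thick,blue] (b9) to[bend right=22] node[above] {$R'$} (b2);
  \node[below=3pt] at (a1) {$S$};
  \node[below=3pt] at (a14) {$T$};
  \node[above=3pt] at (b1) {$S^g$};
  \node[above=3pt,xshift=-3pt] at (b10) {$T^g$};
  \foreach \i/\j in {2/0,3/1,4/2,5/3,6/4}{
    \node[below=3pt] at (a\i) {$A_{\j}$};
  }
\end{tikzpicture}
\caption{The cycle of Lemma~\ref{lem:cycle}. The nodes of $P$ form the lower
row, and each twin is drawn above its red node. The cycle zigzags from $S$ to
$T$ and returns along the blue edges.}
\label{fig:cycle}
\end{figure}

\section{A Gray code for tournaments}\label{sec:tournaments}

Theorem~\ref{thm:tournaments} is a special case of the following statement,
which is~\cite[Theorem~14]{BHLR}. Parallel and opposite arcs are allowed, and
there is no condition on the arcs at the root.

\begin{theorem}\label{thm:general}
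Let $G$ be a directed multigraph with root $r$, in which any two distinct
vertices other than $r$ are joined by at least one arc. If $G$ has an
arborescence, then $\F{G}$ has a Hamiltonian path.
\end{theorem}

\begin{proof}
We use induction on the number of arcs. Deleting or contracting a root arc keeps
the non-root vertices pairwise adjacent. By Observations~\ref{obs:flip}
and~\ref{obs:split}, an arborescence still exists after contracting a root arc,
or after deleting one of two parallel root arcs.

If there is no root arc, then $r$ is the only vertex and $\F{G}$ is a single
node. If there is exactly one root arc $e$, then every arborescence contains it,
so $\F{G}\cong\F{G/e}$ and induction applies. If there are parallel root arcs
$f$ and $g$, we apply induction to $G-g$ and conclude by Lemma~\ref{lem:cycle}.

Otherwise there are root arcs $e=ru$ and $f=rv$ with $u\neq v$. As $u$ and $v$
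are adjacent, we may assume by symmetry that there is an arc $g$ from $u$
to~$v$. In $G/e$, the arcs $f$ and $g$ are parallel root arcs, and
$\F{(G/e)-g}$ has a Hamiltonian path by induction. By Lemma~\ref{lem:cycle} and
Observation~\ref{obs:split}, some cycle $C$ of $\F{G}$ visits exactly the
arborescences containing $e$.

If no arborescence avoids $e$, we are done. Otherwise, induction gives a
Hamiltonian path of $\F{G-e}$. Follow it to its last node $B$, step to the
neighbour $B^e$, which lies on $C$, and continue around $C$ until all its nodes
have been visited. This is a Hamiltonian path of $\F{G}$.
\end{proof}

\begin{thebibliography}{BHLR26}

\bibitem[BHLR26]{BHLR}
M.~Bonamy, M.~Hoffmann, C.~Legrand-Duchesne, and G.~Rote.
\newblock A Gray code for arborescences of tournaments.
\newblock arXiv:2603.28614, 2026.

\bibitem[Che26]{Chen}
X.~Chen.
\newblock Knuth's arborescence problem: Listing trees one arc change at a time.
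\newblock arXiv:2612.28753, 2026.

\bibitem[Cum66]{Cummins}
R.~L. Cummins.
\newblock Hamilton circuits in tree graphs.
\newblock \emph{IEEE Transactions on Circuit Theory}, 13:82--90, 1966.

\bibitem[Knu11]{Knuth}
D.~E. Knuth.
\newblock \emph{The Art of Computer Programming, Volume 4A: Combinatorial
Algorithms, Part 1}.
\newblock Addison-Wesley, 2011.

\bibitem[LW26]{LiuWong}
B.~Liu and D.~Wong.
\newblock Generating pivot Gray codes for spanning arborescences of complete
digraphs and split digraphs in constant amortized time.
\newblock arXiv:2610.37783, 2026.

\bibitem[M{\"u}t23]{Mutze}
T.~M{\"u}tze.
\newblock Combinatorial Gray codes---an updated survey.
\newblock \emph{Electronic Journal of Combinatorics}, Dynamic Survey DS26, 2023.

\bibitem[RR72]{RaoRaju}
V.~Rao and N.~Raju.
\newblock On tree graphs of directed graphs.
\newblock \emph{IEEE Transactions on Circuit Theory}, 19:282--283, 1972.

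\end{thebibliography}

\end{document}
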